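# The Gao–Zhao theorems on sextic Hecke $L$-functions from one unfolding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao and Zhao computed the one-level density and the first moment for families of sextic Hecke $L$-functions over $\mathbb Q(\omega)$. We deduce both theorems, in stronger forms, from one mean-square bound for Gauss sums, which we prove directly from sextic reciprocity. The proofs need no continuation of Eisenstein series, no sextic large sieve and no Riemann hypothesis.

## 1. Introduction

Let $\omega=e^{2\pi i/3}$, $\mathcal O=\mathbb Z[\omega]$ and $Nz=|z|^2$. Write $\chi_n(m)=(\frac mn)$ for the sextic residue symbol. Let $\mathcal F$ be the set of squarefree $c\in\mathcal O$ prime to $6$, and put
$$C(X)=\{c\in\mathcal F:X\le Nc\le2X\},\qquad \chi^{(72c)}=\Big(\frac{72c}{\cdot}\Big).$$
As in [GZ], let $U=\log\log X$, and let $\Phi\ge0$ be smooth, supported in $(1,2)$, equal to $1$ on $(1+1/U,2-1/U)$, with $\Phi^{(j)}\ll_jU^j$.

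If $\phi$ is an even Schwartz function and $\hat\phi$ has compact support, then $\phi$ is entire. We put
$$D(c,\phi)=\sum_\rho\phi\Big(\frac{(\rho-\frac12)\log X}{2\pi i}\Big),$$
where $\rho$ runs over the non-trivial zeros of $L(s,\chi^{(72c)})$.

**Theorem A.** *If $\hat\phi$ has compact support in $(-\frac{20}{19},\frac{20}{19})$, then, unconditionally,*
$$\lim_{X\to\infty}\frac1{\#C(X)}\sum_{c\in\mathcal F}D(c,\phi)\,\Phi\Big(\frac{Nc}X\Big)=\int_{\mathbb R}\phi(x)\,dx .$$
*If GRH holds for these $L$-functions, then $L(\frac12,\chi^{(72c)})\ne0$ for at least $(\frac1{20}-o(1))\#C(X)$ elements $c\in C(X)$.*

**Theorem B.** *For $W\in C_c^\infty(0,\infty)$ and $y\to\infty$,*
$$\sum_{c\equiv1\ (36)}\mu^2(c)L(\tfrac12,\chi_c)W\Big(\frac{Nc}y\Big)=A_0\,y\int_0^\infty W(t)\,dt+O(y^{41/49+\varepsilon}),$$
*where, with $q=N\mathfrak p$,*
$$A_0=\frac{\pi}{486(\sqrt3-1)}\prod_{\mathfrak p\nmid6}\Big(1-\frac1{q^2}+\frac1{q(q^2+q+1)}\Big).$$

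### Previous results

Gao and Zhao [GZ, Theorems 1.3 and 1.1] proved Theorem A under GRH, with support $(-\frac{45}{43},\frac{45}{43})$ and proportion $\frac2{45}$. They proved Theorem B with exponent $\frac67=\frac{42}{49}$. I know of no other proofs for these families.

Over fields containing the twelfth roots of unity, which excludes $\mathbb Q(\omega)$, Diaconu, Ion, Paşol and Popa [DIPP] obtain the sextic first moment with the slightly better exponent $\frac56$. They also obtain the unconditional non-vanishing proportion $\frac1{26}$. Their method uses Weyl group multiple Dirichlet series and the large sieve of [BGL].

The constant in the arXiv version of [GZ] is $\frac32A_0$. It is computed from $\chi_c(2)=1$, but (2) below gives $\chi_c(2)=-1$ for half of the $c$, for example $c=1+36\omega$. The factor at $2$ should therefore be $\frac43$ rather than $2$.

### What is new

Both proofs in [GZ] rest on the Dirichlet series of sextic Gauss sums. They need its meromorphic continuation, a convexity bound from its functional equation, and a bound for its residue. These come from the theory of metaplectic Eisenstein series [KP, P]. The proofs also need a system of identities to remove a coprimality condition, and the first moment needs the sextic large sieve [BGL].

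We use none of this. Proposition 3 replaces the metaplectic theory by one unfolded integral and one spacing argument. It allows a condition $b\mid n$, so coprimality is removed by plain Möbius inversion. The Pólya–Vinogradov inequality replaces the large sieve.

The only substantial results quoted in the proofs of Theorems A and B are textbook ones: sextic reciprocity, the local Sobolev inequality, the explicit formula and the approximate functional equation. Section 7, which is not needed for either theorem, gives a still shorter route to the density under a wider GRH.

### Sources of ideas

Step 1 of Proposition 3 is a form of Kubota's theorem [K]. Step 2 is the classical unfolding of an incomplete Eisenstein series, and Steps 3 and 4 adapt Hecke's way of bounding Fourier coefficients. Related mean squares are studied in [D, FDH] by the Rankin–Selberg method for the continued series. The use of Vaughan's identity for Gauss sums is due to Heath-Brown and Patterson [HP]. The initial reductions in Sections 5 and 6 follow [GZ].

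## 2. Preliminaries

A *weight* is a smooth function supported in a fixed compact subset of $(0,\infty)$. Implied constants depend on $\varepsilon$, and polynomially on the sup norms of finitely many derivatives of the weights. Thus $\Phi$ may be treated as a weight at the cost of a factor $X^\varepsilon$.

**Reciprocity** [L, §7.3]. We say *primary* for Eisenstein's "$E$-primary". This is a congruence condition modulo $12$. It is satisfied by $1$ and preserved by products, and every ideal prime to $6$ has exactly one primary generator. The letters $b,l,n,p$ denote primary elements, with $p$ prime.

For coprime primary $m,n$,
$$\Big(\frac mn\Big)=(-1)^{\frac{Nm-1}2\frac{Nn-1}2}\Big(\frac nm\Big),\qquad\Big(\frac{-1}n\Big)=(-1)^{\frac{Nn-1}2}.\tag1$$
With $\lambda=1-\omega$, the supplementary laws give
$$\Big(\frac{-\omega}n\Big)=\Big(\frac\lambda n\Big)=1,\qquad\Big(\frac2n\Big)=(-1)^{(Nn-1)/4}\qquad\text{if }n\equiv1\ (36).\tag2$$
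Every $m\neq0$ is a unit times $2^i\lambda^jm_0$ with $m_0$ primary. We call $m_0$ its *primary part*. By (1) and (2), $(\frac m\cdot)$ is a character modulo $\operatorname{lcm}(72,m)$, and $(\frac mn)=(\frac n{m_0})$ for $n\equiv1\ (72)$.

**Gauss sums.** Put $\psi(z)=\exp(2\pi i(z-\bar z)/\sqrt{-3})$ and
$$\mathfrak g(k,n)=\sum_{x\bmod n}\Big(\frac xn\Big)\psi\Big(\frac{kx}n\Big),\qquad\tau_k(n)=\mathbf 1_{(k,n)=1}\frac{\mathfrak g(k,n)}{\sqrt{Nn}}.$$
The usual elementary properties are
$$\tau_k(n)=\overline{\Big(\frac kn\Big)}\tau_1(n),\quad|\tau_1(n)|=\mu^2(n),\quad\tau_k(mn)=\Big(\frac mn\Big)\Big(\frac nm\Big)\tau_k(m)\tau_k(n).\tag3$$
In the last identity both sides vanish if $(m,n)\ne1$.

**Poisson summation.** Give $\mathbb C/\mathcal O$ volume $1$. For $W\in C_c^\infty[0,\infty)$ define $\widetilde W(Nw)=\int_{\mathbb C}W(Nz)\psi(-zw)\,dz$. Then $\widetilde W(0)=\frac{2\pi}{\sqrt3}\int W$, and $(t\partial_t)^j\widetilde W(t)\ll(1+t)^{-A}$ for all fixed $j,A$. If $f$ is periodic modulo $q\in\mathcal O$, then
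$$\sum_{m\in\mathcal O}f(m)W\Big(\frac{Nm}x\Big)=\frac x{Nq}\sum_{k\in\mathcal O}\widetilde W\Big(\frac{xNk}{Nq}\Big)\sum_{a\bmod q}f(a)\psi\Big(\frac{ka}q\Big).\tag4$$

To *separate variables* in a weight, or in $\widetilde W$, is to apply Mellin inversion on the line $\Re s=\varepsilon$. The Mellin transforms decay rapidly there, so this costs only an $\varepsilon$ in the exponent.

**Lemma 1** (Pólya–Vinogradov). *Let $\chi$ be a character modulo $q$ with mean value $\langle\chi\rangle$, and let $W$ be a weight. For all $x>0$,*
$$\sum_m\chi(m)W(Nm/x)=\langle\chi\rangle\,x\widetilde W(0)+O\big((Nq)^{1/2+\varepsilon}\big).$$

*Proof.* Use (4) and put $d=(k,q)$. The absolute value of the inner sum is unchanged when $k$ is multiplied by an invertible residue. By Parseval, its square is therefore at most $Nq\,\varphi(q)/\varphi(q/d)\le N(qd)$. Also $\sum_{k\ne0}|\widetilde W(Nk/T)|\ll T$ for all $T>0$. So the $k\ne0$ with a given $d$ contribute $O(N(q/d)^{1/2})$. Now sum over $d\mid q$. ∎

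**Lemma 2.** *For $j\in\{1,2\}$ and $|\alpha_m|\le1$,*
$$\sum_{Nn\asymp x}\Big|\sum_{0<Nm\le M}\alpha_m\Big(\frac mn\Big)^j\Big|^2\ll M^{1+\varepsilon}(x+M^2).$$

*Proof.* Insert a smooth majorant and expand the square. The character $(\frac m\cdot)^j\overline{(\frac{m'}\cdot)}{}^j$ has modulus $72mm'$. It can be principal only if the ratio of the primary parts of $m$ and $m'$ is a cube. There are $O(M^{1+\varepsilon})$ such pairs, and each contributes $O(x)$. Every other pair contributes $O(M^{1+\varepsilon})$ by Lemma 1. ∎

## 3. The mean square of sums of Gauss sums

Let $\mathcal C$ be a union of primary residue classes modulo $72$, let $b$ be squarefree, and let $W$ be a weight. Put
$$S_b(k)=\sum_{n\in\mathcal C,\ b\mid n}\frac{\mathfrak g(k,n)}{\sqrt{Nn}}\,W\Big(\frac{Nn}y\Big).$$

**Proposition 3.** *Uniformly in $b$ and in $y,K\ge1$,*
$$\sum_{Nk\le K}|S_b(k)|^2\ll y\Big(1+\frac K{Nb}\Big)\Big(1+\frac{y^{1/3}}{K^{1/6}Nb}\Big).$$

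*Proof.* Let $G=SL_2(\mathbb C)$ act on row vectors. Write
$$\kappa(m,n)=\Big(\frac mn\Big),\qquad \mathbf e=(0,1),\qquad u_t=\begin{pmatrix}1&t\\0&1\end{pmatrix}.$$
Let $\mathcal V$ be the set of coprime pairs $(c,d)\in\mathcal O^2$ with $72b\mid c$ and $d\equiv1\ (72)$. Let $\Gamma$ be the group of matrices in $SL_2(\mathcal O)$ with bottom row in $\mathcal V$.

**Step 1: reciprocity.** *If $v\in\mathcal V$ and $\sigma=\begin{pmatrix}\alpha&\beta\\m_0&n_0\end{pmatrix}\in SL_2(\mathcal O)$ with $n_0$ primary, then*
$$\kappa(v\sigma)=\kappa(v)\,\kappa(\mathbf e\sigma).\tag5$$

Write $v=(c,d)$ and $v\sigma=(m,n)$. If $c=0$, then $v=\mathbf e$ and there is nothing to prove. Replacing $\sigma$ by $\sigma u_t$ with $72\mid t$ changes neither side of (5), by periodicity. It replaces $n_0$ by $n_0+tm_0$, so we may assume $(n_0,c)=1$.

Now $n=c\beta+dn_0$ is prime to $cn_0$ and congruent to $n_0$ modulo $72$. Also $n_0m-m_0n=c$. Hence
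$$\Big(\frac{n_0m}n\Big)=\Big(\frac cn\Big)=\Big(\frac cd\Big)\Big(\frac c{n_0}\Big),\qquad\Big(\frac{n_0}n\Big)=\Big(\frac{-n}{n_0}\Big)=\Big(\frac{-c\beta}{n_0}\Big).$$
The first chain uses periodicity modulo $c$, and the second uses (1). Divide them and use $-\beta m_0\equiv1\ (n_0)$ to get (5).

**Step 2: unfolding.** Let $R>0$, let $f_0\in C_c^\infty(\mathbb C^2\setminus\{0\})$, and put $f(w)=f_0(w/\sqrt R)$. Define the locally finite sum
$$\Theta_f(g)=\sum_{v\in\mathcal V}\kappa(v)f(vg)\qquad(g\in G).$$
By (5), $\Theta_f(\gamma g)=\overline{\kappa(\mathbf e\gamma)}\,\Theta_f(g)$ for $\gamma\in\Gamma$. We claim that
$$\int_{\Gamma\backslash G}|\Theta_f|^2\,dg\ll Q:=R^2\Big(1+\frac{R^{1/3}}{Nb}\Big).\tag6$$

For $w\ne0$ take $g_w\in\operatorname{diag}(\|w\|^{-1},\|w\|)\,SU(2)$ with bottom row $w$. In the coordinates $g=u_tg_w$, Haar measure is $dt\,dw$. The map $\gamma\mapsto\mathbf e\gamma$ identifies $\{u_t:t\in\mathcal O\}\backslash\Gamma$ with $\mathcal V$. Unfolding $\overline{\Theta_f}$ therefore gives
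$$\int_{\Gamma\backslash G}|\Theta_f|^2\,dg=\int_{\mathbb C^2}\overline{f(w)}\int_{\mathbb C/\mathcal O}\Theta_f(u_tg_w)\,dt\,dw .$$
Since $(c,d)u_t=(c,d+ct)$, the inner integral equals
$$f(w)+\sum_{c\ne0,\ 72b\mid c}s(c)\int_{\mathbb C}f\big((c,ct)g_w\big)\,dt,\qquad s(c)=\sum_{\substack{d\bmod c\\ d\equiv1\,(72)}}\Big(\frac cd\Big).$$

We have $\|(c,ct)g_w\|^2=Nc\,\|w\|^{-2}+N(ct)\|w\|^2$, and only $\|w\|^2\ll R$ matters. So only $Nc\ll R^2$ occur, and the $t$-integral is $O(R/(Nc\,\|w\|^2))$. As $|s(c)|\le Nc$, each $c$ contributes $O(R/\|w\|^2)$. These bounds also show that the unfolding converges absolutely.

In $s(c)$ we have $(\frac cd)=(\frac d{c_0})$, where $c_0$ is the primary part of $c$. Thus $s(c)=0$ unless $c_0$ is a sixth power, and then $b^6\mid c_0$. This leaves $O(R^{1/3}/Nb)$ values of $c$. Both $1$ and $R/\|w\|^2$ have integral $O(R^2)$ over $\|w\|^2\ll R$, so (6) follows.

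**Step 3: restriction to a horocycle.** Let $\mathcal P$ be a fundamental parallelogram for $\mathcal O$, and put
$$h_x=\begin{pmatrix}1&0\\x&1\end{pmatrix}\begin{pmatrix}K^{1/4}&0\\0&K^{-1/4}\end{pmatrix}.$$
Let $\sigma$ be as in Step 1, with $b\mid n_0$. We claim that
$$\int_{\mathcal P}|\Theta_f(\sigma h_x)|^2\,dx\ll\frac1K\Big(1+\frac K{Nb}\Big)Q.\tag7$$

Fix a small compact neighbourhood $\Omega$ of the identity in $G$. Since $G$ has real dimension $6$, Sobolev's inequality on $\Omega$ gives, uniformly in $g$,
$$|\Theta_f(g)|^2\ll\sum_{\mathcal D}\int_\Omega|\Theta_{\mathcal Df}(gh)|^2\,dh .$$
Here $\mathcal D$ runs over the monomials of degree at most $4$ in a real basis of the Lie algebra, acting on the right. The action of $G$ commutes with dilations, so (6) applies to each $\mathcal Df$.

Put $T=\bigcup_{x\in\mathcal P}h_x\Omega$. The entries of $g\in h_x\Omega$ satisfy
$$|g_{11}|\asymp K^{1/4},\qquad g_{12}/g_{11}\ll1,\qquad g_{21}/g_{11}=x+O(K^{-1/2}).\tag8$$
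So a given $g$ lies in $h_x\Omega$ only for a set of $x$ of area $O(1/K)$. The left side of (7) is therefore
$$\ll K^{-1}\sum_{\mathcal D}\int_T|\Theta_{\mathcal Df}(\sigma g)|^2\,dg.$$
By (6), it suffices to show that each orbit of $\sigma^{-1}\Gamma\sigma$ meets $T$ in $O(1+K/Nb)$ points.

Let $g$ and $g'=\delta g$ be two such points. Since $(m_0,n_0)\delta\in\mathcal V\sigma$, its second entry $m_0\delta_{12}+n_0\delta_{22}$ is divisible by $b$. Hence $b\mid\delta_{12}$. Moreover
$$\frac{g'_{12}}{g'_{11}}-\frac{g_{12}}{g_{11}}=\frac{\delta_{12}}{g_{11}g'_{11}}.$$
By (8), the distinct values of $g_{12}/g_{11}$ at these points are bounded and $\gg(Nb/K)^{1/2}$ apart. So there are $O(1+K/Nb)$ of them.

If $g$ and $g'$ give the same value, then $\delta$ is lower triangular with units on the diagonal. The last relation in (8) then gives $\delta_{21}\ll1$. So each value occurs $O(1)$ times, which proves (7).

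**Step 4: Bessel's inequality.** Choose $F\in C_c^\infty(\mathbb C)$ whose Fourier transform with respect to $\psi$ satisfies $|\hat F|\ge1$ on the unit disc. Put
$$W_1(t)=t^{-1/2}W(t),\qquad R=y/\sqrt K,\qquad f_0(w_1,w_2)=F(w_1/w_2)\,W_1(Nw_2).$$
Consider the $\mathcal O$-periodic function
$$E(x)=\sum_{\substack{n\in\mathcal C\\ b\mid n}}\sum_{m\in\mathcal O}\kappa(m,n)f\big((m,n)h_x\big)=\sum_{\substack{n\in\mathcal C\\ b\mid n}}W_1\Big(\frac{Nn}y\Big)\sum_{m\in\mathcal O}\Big(\frac mn\Big)F\Big(\sqrt K\Big(x+\frac mn\Big)\Big).$$
Its $k$-th Fourier coefficient is $\sqrt y\,K^{-1}\hat F(k/\sqrt K)\,S_b(k)$.

Only coprime pairs $(m,n)$ contribute. Split them into $O(1)$ classes modulo $72$. In each class that occurs, pick one of these pairs $(m_0,n_0)$ and complete it to $\sigma\in SL_2(\mathcal O)$. The first entry of $(m,n)\sigma^{-1}$ is $n_0m-m_0n$, so the coprime pairs in the class with $b\mid n$ form exactly $\mathcal V\sigma$. By (5), the class contributes $\kappa(\mathbf e\sigma)\Theta_f(\sigma h_x)$ to $E(x)$.

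Bessel's inequality and (7) now give
$$\frac y{K^2}\sum_{Nk\le K}|S_b(k)|^2\ll\frac1K\Big(1+\frac K{Nb}\Big)\frac{y^2}K\Big(1+\frac{y^{1/3}}{K^{1/6}Nb}\Big).\qquad∎$$

## 4. Gauss sums at primes

**Proposition 4.** *If $W$ is a weight, $r\in\mathcal O$ and $0<Nr\le Y^{2/5}$, then*
$$\sum_p\tau_r(p)\,W(Np/Y)\log Np\ll Y^{9/10+\varepsilon}.$$

*Proof.* We may assume that $Y$ is large. By (3) the sum equals $\sum_n\Lambda(n)\tau_r(n)W(Nn/Y)$. On the range of summation, Vaughan's identity reads
$$\Lambda=\mu_\le*\log N-\mu_\le*\Lambda_\le*1+\mu_>*\Lambda_>*1,$$
where the subscripts restrict to norm at most, or greater than, $Y^{1/5}$.

The first two terms give sums over the multiples $n$ of a primary $a$ with $Na\le Y^{2/5}$. Logarithms are absorbed into the weight at the cost of $Y^\varepsilon$. Such a sum vanishes unless $a$ is squarefree. Take $\mathcal C$ to be all primary classes, $y=Y$ and $K=Y^{2/5}$ in Proposition 3. Then
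$$\sum_{a\mid n}\tau_r(n)W\Big(\frac{Nn}Y\Big)=\sum_{b\mid r}\mu(b)S_{\operatorname{lcm}(a,b)}(r)\ll\frac{Y^{9/10+\varepsilon}}{Na}.$$
Summing over $a$ gives the required bound.

In the third term, split the variables of $\mu_>$ and $\Lambda_>*1$ dyadically, fix their norms modulo $4$, and separate them in $W$. By (1) and (3), it suffices to bound
$$\mathcal B=\sum_{Nm\asymp A}\ \sum_{Nn\asymp B}\alpha_m\beta_n\Big(\frac mn\Big)^2,\qquad|\alpha_m|,|\beta_n|\le1,$$
over primary $m,n$, where $AB\asymp Y$. The kernel is symmetric, so we may assume $Y^{1/5}\ll A\le B$. Cauchy–Schwarz and Lemma 2 give, for any $A$ and $B$,
$$\mathcal B\ll A^{1+\varepsilon}B\big(A^{-1/2}+(A/B)^{1/2}\big).\tag9$$
This suffices if $A\le Y^{2/5}$. Otherwise write
$$|\mathcal B|^2\ll A\sum_m\theta_m\Big(\sum_n\beta_n\Big(\frac mn\Big)^2\Big)^2$$
with suitable $|\theta_m|=1$. After expanding the square, the last sum has the shape of $\mathcal B$, with $B^2$ in place of $B$ and divisor-bounded coefficients. So (9) gives $|\mathcal B|^2\ll Y^{2+\varepsilon}A^{-1/2}\le Y^{9/5+\varepsilon}$. ∎

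## 5. Proof of Theorem A

Let $\hat\phi$ be supported in $[-v,v]$, where $1<v<20/19$. The conductor of $\chi^{(72c)}$ is divisible by $c$ and divides $72c$, so its norm is $\asymp X$. The explicit formula [IK, Theorem 5.12] gives, unconditionally,
$$D(c,\phi)=\int_{\mathbb R}\phi-\frac2{\log X}\sum_{j=1}^2\sum_p\frac{\log Np}{(Np)^{j/2}}\,\hat\phi\Big(\frac{j\log Np}{\log X}\Big)\Re\Big[\Big(\frac{72c}p\Big)^j\Big]+O\Big(\frac1{\log X}\Big).$$
The error contains the gamma factor, the primes above $6$, and the higher prime powers.

We detect the family by
$$\mathbf 1_{\mathcal F}(c)=\sum_{d\in\{1,2,\lambda,2\lambda\}}\ \sum_{l:\ dl^2\mid c}\mu(d)\mu(l).\tag{10}$$
Counting lattice points gives $\sum_{c\in\mathcal F}\Phi(Nc/X)\sim\#C(X)\asymp X$. By (10) and Lemma 1,
$$\sum_{c\in\mathcal F}\Big(\frac cp\Big)^2\Phi\Big(\frac{Nc}X\Big)\ll X^{1/2}(Np)^{1/2+\varepsilon}.$$
So the terms with $j=2$ contribute $O(X^{1/2+v/4+\varepsilon})=o(X)$ in total.

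For $j=1$ we use a smooth dyadic partition in $Np$. It suffices to show that
$$\Sigma=\frac1{\sqrt Y}\sum_l\mu(l)\sum_pW\Big(\frac{Np}Y\Big)\log Np\,\Big(\frac{72dl^2}p\Big)\,T_p\Big(\frac X{N(dl^2)}\Big)$$
is smaller than $X$ by a fixed power, for each $d$, each weight $W$ and $1\le Y\ll X^v$. Here, by (4),
$$T_p(M):=\sum_{m\in\mathcal O}\Big(\frac mp\Big)\Phi\Big(\frac{Nm}M\Big)=\frac M{\sqrt{Np}}\sum_{k\ne0}\tau_k(p)\,\widetilde\Phi\Big(\frac{M\,Nk}{Np}\Big).\tag{11}$$
The last sum may be restricted to $Nk\le X^\varepsilon Y/M$ with negligible error.

**The terms with $Nl\le X^{1/19}$.** Use the second form of (11). We have
$$\Big(\frac{72dl^2}p\Big)\tau_k(p)=\tau_r(p),\qquad r=(72d)^5l^4k,\qquad Nr\ll X^{\varepsilon-1}Y(Nl)^6.\tag{12}$$
Thus $Nr\ll X^{\varepsilon-13/19}Y$. Since $Y^{3/5}\ll X^{12/19}$, this gives $Nr\le Y^{2/5}$ for large $X$.

By Proposition 4, each pair $(l,k)$ contributes $O(X^\varepsilon MY^{-1/10})$, where $M=X/N(dl^2)$. For each $l$ there are $O(X^\varepsilon Y/M)$ values of $k$. The total is
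$$\ll X^{1/19+\varepsilon}Y^{9/10}.\tag{13}$$

**The terms with $Nl>X^{1/19}$.** Take a dyadic range $Nl\asymp L\ll X^{1/2}$, and now put $M=X/L^2$. Use the first form of (11) if $M\le\sqrt Y$, and the second otherwise. After separating variables, we must bound
$$X^\varepsilon Y^{-1/2}\sum_{Np\asymp Y}|A_pB_p|,\qquad A_p=\sum_{Nl\asymp L}\alpha_l\Big(\frac lp\Big)^2,$$
where $|\alpha_l|\le1$. In the two cases respectively,
$$B_p=\sum_{0<Nm\ll M}\beta_m\Big(\frac mp\Big)\qquad\text{or}\qquad B_p=\frac M{\sqrt Y}\sum_{0<Nk\ll X^\varepsilon Y/M}\beta_k\Big(\frac kp\Big),$$
with coefficients bounded by $1$.

In both cases the sum in $B_p$ has length $O(X^\varepsilon\sqrt Y)$. Lemma 2 therefore gives
$$\sum_p|B_p|^2\ll X^\varepsilon MY,\qquad\sum_p|A_p|^2\ll X^\varepsilon L(X+Y).$$
By Cauchy–Schwarz, this range contributes
$$\ll X^\varepsilon\big(X(X+Y)/L\big)^{1/2}\ll X^{9/19+v/2+\varepsilon}.\tag{14}$$

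Since $v<20/19$, both (13) and (14) are smaller than $X$ by a fixed power. This proves the limit.

For the last assertion, take smoothed Fejér kernels $\phi\ge0$ with $\phi(0)=1$ and $\int\phi$ arbitrarily close to $19/20$. Under GRH, $D(c,\phi)$ is at least the order of vanishing at $\frac12$. So the $\Phi$-weighted mean order is at most $19/20+o(1)$, and the assertion follows. ∎

## 6. Proof of Theorem B

For squarefree $c\equiv1\ (36)$ with $c\ne1$, the character $\chi_c$ is a primitive Hecke character modulo $c$ with root number $\tau_1(c)$. The approximate functional equation [IK, Theorem 5.3] states that, for $z>0$,
$$L(\tfrac12,\chi_c)=\sum_{(a)}\frac{\chi_c(a)}{\sqrt{Na}}V\Big(\frac{z\,Na}{Nc}\Big)+\sum_{(k)}\frac{\tau_k(c)}{\sqrt{Nk}}V\Big(\frac{Nk}z\Big).$$
The sums are over non-zero ideals, and $V(\xi)=\pi^{-1/2}\int_{2\pi\xi/\sqrt3}^\infty e^{-t}t^{-1/2}dt$. We have $V(\xi)=1+O(\sqrt\xi)$, and each $(\xi\partial_\xi)^jV$ is bounded and decays rapidly.

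Take $z=y^{20/49}$, and let $M_1,M_2$ be the contributions of the two sums to the moment. With negligible error, we may restrict to $Na\le y^{1+\varepsilon}/z$ and $Nk\le y^\varepsilon z$.

**The sum $M_2$.** Since $\tau_k(c)$ vanishes unless $c$ is squarefree, the sum over $c$ is $\sum_{b\mid k}\mu(b)S_b(k)$, with $\mathcal C=1+36\mathcal O$. By Cauchy–Schwarz and Proposition 3, a range $Nk\asymp K\le y$ contributes
$$\ll K^{-1/2}\sum_{Nb\ll K}\Big(\frac K{Nb}\Big)^{1/2}\Big(\frac K{Nb}\cdot\frac{y^{4/3}}{K^{1/6}}\Big)^{1/2}\ll K^{5/12}y^{2/3+\varepsilon}.$$
Hence $M_2\ll z^{5/12}y^{2/3+\varepsilon}=y^{41/49+\varepsilon}$.

**The sum $M_1$.** Use a smooth dyadic partition $Na\asymp A$. Insert $\mu^2(c)=\sum_{c=l^2m}\mu(l)$ and put $L=(y/A)^{3/5}$.

*If $Nl>L$, sum over $a$ first.* There are $O(y/L)$ pairs $(l,m)$, and $\chi_c$ is a character modulo $lm$ with $N(lm)\ll y/L$. It is principal only if $(c)$ is a sixth power, which happens for $O(y^{1/6+\varepsilon})$ pairs. By Lemma 1 the contribution is
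$$\ll y^\varepsilon\big(A^{-1/2}(y/L)^{3/2}+y^{1/6}A^{1/2}\big)\ll y^{3/5+\varepsilon}A^{2/5}.$$

*If $Nl\le L$, sum over $m$ first.* Detect $l^2m\equiv1\ (36)$ by characters and apply Lemma 1 with modulus $72a$. The error terms total $O(LA^{1+\varepsilon})$, which is again $O(y^{3/5+\varepsilon}A^{2/5})$.

The main term involves the mean value of $m\mapsto\mathbf 1_{l^2m\equiv1\,(36)}(\frac a{l^2m})$. By (2), $(\frac2c)$ takes each sign on two of the four classes modulo $72$ with $c\equiv1\ (36)$. So by (1) and (2) the mean value vanishes unless
$$(a)=(4^i\lambda^jn^6)\quad\text{and}\quad(l,n)=1.$$
In that case it equals $36^{-2}\varphi(n)/Nn$.

There are $O(x^{1/6})$ such ideals of norm at most $x$. Extending the sum over $l$ to infinity therefore costs $O(yA^{-1/3}/L)=O(y^{2/5}A^{4/15})$, which is smaller than the previous errors. Summing over $A$ gives
$$M_1=\frac{2\pi y}{36^2\sqrt3}\sum_{(a)=(4^i\lambda^jn^6)}\frac{\varphi(n)}{Nn\,\sqrt{Na}}\sum_{(l,n)=1}\frac{\mu(l)}{(Nl)^2}\int_0^\infty W(t)V\Big(\frac{z\,Na}{yt}\Big)dt+O(y^{1+\varepsilon}z^{-2/5}).$$
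Replacing $V$ by $1$ costs $O(y(z/y)^{1/3})$, by the same count of ideals. Both errors are $O(y^{41/49+\varepsilon})$.

The sums over $i$ and $j$ give $\frac43$ and $(1-3^{-1/2})^{-1}$. Each prime $p$ of norm $q$ gives the factor $1-q^{-2}+(1-q^{-1})/(q^3-1)$. The resulting constant is $A_0$. ∎

## 7. A shortcut under a wider GRH

Assume GRH for all the characters $(\frac h\cdot)$, $h\ne0$. This is more than the hypothesis of [GZ, Theorem 1.3]. Under it, the following argument replaces Sections 3 and 4 entirely. That Poisson summation removes the Gauss sums is an idea from [DR]. I recall amplification by sixth powers from [O].

**Proposition 5.** *Under this hypothesis, Theorem A holds with $\frac{35}{31}$ in place of $\frac{20}{19}$, and hence with $\frac4{35}$ in place of $\frac1{20}$.*

*Proof.* For a weight $W$, put
$$S(k)=\sum_p\tau_k(p)W\Big(\frac{Np}Y\Big)\log Np,\qquad P(h)=\sum_p\Big(\frac hp\Big)W\Big(\frac{Np}Y\Big)\log Np.$$
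GRH gives $P(h)\ll Y^{1/2}(Y\,Nh)^\varepsilon$ when $(\frac h\cdot)$ is non-principal [IK, Theorem 5.15].

Let $H=Y^{4/5}$, and let $F\in C_c^\infty[0,\infty)$ majorize the indicator of $[0,1]$. To bound $\sum_{Nk\le H}|S(k)|^2$, we may fix $Np$ modulo $4$. This replaces $P(h)$ by $\frac12(P(h)\pm P(-h))$. For $p\ne p'$, formulas (1), (3) and (4) then give
$$\sum_k\tau_k(p)\overline{\tau_k(p')}F\Big(\frac{Nk}H\Big)=\frac H{\sqrt{N(pp')}}\sum_{h\ne0}\Big(\frac hp\Big)\overline{\Big(\frac h{p'}\Big)}\widetilde F\Big(\frac{H\,Nh}{N(pp')}\Big).$$

Truncate at $Nh\le Y^{6/5+\varepsilon}$, sum over $p,p'$ with their weights, and separate variables. The terms $p=p'$ total $O(Y^{2+\varepsilon})$ on either side. The GRH bound applies to $P(\pm h)$ except for the $O(Y^{1/5+\varepsilon})$ values of $h$ whose primary part is a sixth power. Hence
$$\sum_{Nk\le H}|S(k)|^2\ll Y^{2+\varepsilon}+HY^{\varepsilon-1}\big(Y^{6/5}\cdot Y+Y^{1/5}\cdot Y^2\big)\ll Y^{2+\varepsilon}.$$

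Let $Y$ be large and $1\le K\le H$. For $0<Nu\le(H/K)^{1/6}$ we have $S(ku^6)=S(k)$, since no prime in the sum divides $u$. Summing over $u$ and using the divisor bound gives
$$\sum_{0<Nk\le K}|S(k)|^2\ll K^{1/6}Y^{28/15+\varepsilon}.\tag{15}$$

Now follow Section 5 with $v<35/31$, splitting at $Nl=X^\eta$ for a small $\eta>0$. For larger $l$, recombine the sum over $d$, so that $c=l^2m$ is prime to $6$. By (2), $(\frac{72c}\cdot)$ is non-principal. The bound for $P(72c)$ therefore gives a total of $O(X^{1-\eta+\varepsilon})$.

For smaller $l$, (12) gives $Nr\le K:=X^{7\eta-1}Y\le H$, and no terms remain if $K<1$. Separate variables, and apply Cauchy–Schwarz and (15). The contribution is
$$\ll X^{\eta+\varepsilon}\,\frac XY\,K^{7/12}Y^{14/15}\ll X^{5/12+6\eta}\,Y^{31/60}.$$
For small $\eta$ this is smaller than $X$ by a fixed power, because $v<35/31$. ∎
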